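\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}

\title{Conical K\"ahler-Ricci flows with varying angles\\ and moving divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the angles and the divisor of a conical K\"ahler-Ricci flow can be prescribed as functions of time. Along a fixed normal crossing divisor the angles may vary arbitrarily in $(0,2\pi)$, and the flow exists as long as its class is K\"ahler. This was known only for short time on Riemann surfaces. For a moving divisor there is a sharp threshold in every dimension: a component of angle greater than $\pi$ can follow any smooth motion for a short time, while a component of angle at most $\pi$ cannot move. On Riemann surfaces we solve the equation with moving points for all angles, up to the time when the area vanishes. If the prescribed angle is less than $\pi$, the metric is instead quasi-isometric to a cone of angle $\pi$, with an explicit anisotropic profile.
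\end{abstract}
\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$. Suppose that for $t\in[0,T]$ we are given smooth divisors $D_1(t),\dots,D_N(t)$, and numbers $\beta_j(t)\in(0,1)$ depending smoothly on $t$. Put $m_j=1-\beta_j$ and consider the equation
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-Ric(\omega)+2\pi\sum_j m_j(t)[D_j(t)].
\end{equation}
When $D_j$ and $\beta_j$ are independent of time, this is the conical K\"ahler-Ricci flow. Its solutions keep the cone angle $2\pi\beta_j$ along $D_j$; see \cite{Yin}, \cite{MRS}, \cite{CW1}, \cite{CW2}, \cite{Wang}, \cite{LZ}, \cite{Shen}, \cite{GS}. The angles and the divisor play the role of boundary data for the flow on the complement, and a basic question is how far these data can be prescribed as functions of time. Mazzeo-Rubinstein-Sesum \cite{MRS} introduced the flow with changing angles when $n=1$ and proved that it exists for a short time. They obtained long time existence only for constant angles. Here we prove long time existence for changing angles in all dimensions, and we decide which components of the divisor are able to move.

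We first fix the terminology.

\begin{Def}\label{def divisor}
We always assume that $D(t)=\bigcup_jD_j(t)$ is a smooth family of simple normal crossing divisors. This means that $M\times[0,T]$ is covered by finitely many \emph{adapted charts}, with functions $z_1,\dots,z_n$ which are smooth in space and time and are holomorphic coordinates for each $t$, such that the components meeting the chart are distinct coordinate hyperplanes. We write $z_j$ for the coordinate defining $D_j$. The other coordinates are called \emph{free}, and for them we put $m_j=0$. Each chart is taken to extend to a slightly larger one.

A component is \emph{stationary} if it does not depend on $t$, and \emph{moving} otherwise. For a stationary component we take $z_j$ independent of $t$.
\end{Def}

By a partition of unity, choose smooth functions $0\le\sigma_j\le\frac12$ on $M\times[0,T]$, positive off $D_j(t)$ and locally of the form $e^{-\psi_j}|z_j|^2$ near it. If $D_j$ is stationary we take $\sigma_j$ independent of $t$. Then $\ddb\log\sigma_j=2\pi[D_j]-\Theta_j$ with $\Theta_j$ smooth. The class of a solution of (\ref{flow}) starting in $[\omega_0]$ is
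\[
\alpha_t=[\omega_0]-2\pi t\,c_1(M)+2\pi\sum_j\int_0^tm_j(s)\,ds\ c_1(D_j).
\]
\emph{We assume throughout that $\alpha_t$ is K\"ahler for all $t\in[0,T]$.} This is automatic when $T$ is small. Choose a smooth family of K\"ahler forms $\hat\omega_t\in\alpha_t$ with $\hat\omega_0=\omega_0$, and a smooth function $h$ with $\partial_t\hat\omega_t+\ddb h=-Ric(\omega_0)+\sum m_j\Theta_j$. For $\omega=\hat\omega_t+\ddb\phi$, the potential form of (\ref{flow}) is
\begin{equation}\label{potential}
\frac{\partial\phi}{\partial t}=\log\frac{\omega^n}{\omega_0^n}+\sum_jm_j\log\sigma_j+h.
\end{equation}

\begin{Def}\label{def conical}
A positive current $\omega=\hat\omega_t+\ddb\phi$ is a \emph{conical metric} (at time $t$) if $\phi$ is continuous on $M$, smooth off $D(t)$, and in the adapted charts
\begin{equation}\label{quasi}
C^{-1}\omega\le\sum_{j=1}^n|z_j|^{-2m_j(t)}\,i\,dz_j\wedge d\bar z_j\le C\omega.
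\end{equation}
A \emph{conical flow} over $[0,T']$ is a continuous function $\phi$ on $M\times[0,T']$ such that
\begin{itemize}
\item off the divisor and for $t>0$, $\phi$ is smooth and solves (\ref{potential});
\item each $\omega(t)$ is a conical metric, with $C$ in (\ref{quasi}) independent of $t$.
\end{itemize}
\end{Def}

Along a conical flow the right side of (\ref{potential}) is bounded, and the divisor has real codimension two in space-time. Hence (\ref{potential}) and (\ref{flow}) hold across the divisor in the sense of distributions, and $\phi$ is Lipschitz in $t$.

Our first theorem concerns varying angles.

\begin{thm}\label{thm angles}
Suppose all the $D_j$ are stationary. Then for any smooth functions $\beta_j:[0,T]\to(0,1)$ and any conical metric $\omega_0+\ddb\phi_0$, there is a unique conical flow over $[0,T]$ with $\phi(0)=\phi_0$.
\end{thm}

\begin{rmk}
The class of a conical metric is K\"ahler by Richberg's regularization, so the existence time in Theorem \ref{thm angles} is optimal. For constant angles this existence time was found by Shen \cite{Shen}. Liu-Zhang \cite{LZ2} study a different problem, in which the angle is constant along each flow and one takes a limit of flows.
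\end{rmk}

The next two theorems concern moving divisors.

\begin{thm}\label{thm moving}
Suppose $\beta_j>\frac12$ over $[0,T]$ for every moving component. Then for any conical metric $\omega_0+\ddb\phi_0$ there exist $T_0>0$ and a unique conical flow over $[0,T_0]$ with $\phi(0)=\phi_0$.
\end{thm}

\begin{thm}\label{thm obstruction}
Suppose a conical flow exists over a time interval on which $\beta_j\le\frac12$. Then $D_j$ is stationary over that interval.
\end{thm}

\begin{rmk}
Thus, for constant angles, a conical flow exists for a short time if and only if every component of angle at most $\pi$ stays at rest for a short time. When $n\ge2$ we do not know whether $T_0=T$ in Theorem \ref{thm moving}, although we prove the lower bound on the metric over all of $[0,T]$. We also do not discuss regularity at the divisor beyond (\ref{quasi}).
\end{rmk}

It remains to see what equation (\ref{flow}) does when a small angle is forced to move. We answer this on Riemann surfaces, where the assumption on $\alpha_t$ says that the area stays positive.

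\begin{thm}\label{thm surface}
Suppose $n=1$, the $\beta_j\in(0,1)$ are constant, and each $D_j(t)$ is a point $p_j(t)$ whose velocity never vanishes. Let $\omega_0+\ddb\phi_0$ be a conical metric. Then (\ref{potential}) has a unique bounded solution over $(0,T]$, smooth off the moving points, such that $\phi(t)\to\phi_0$ uniformly as $t\to0$ and
\begin{equation}\label{class}
C^{-1}\omega_0\le\omega(t)\le C_{t_*}\prod_j\sigma_j^{-1/2}\omega_0\qquad\text{whenever }t\ge t_*>0.
\end{equation}
It solves (\ref{flow}) in the sense of currents, and it has the following properties.
\begin{enumerate}
\item In a coordinate $z$ near $p=p_j$, write $\omega=u\,i\,dz\wedge d\bar z$, and let $\vartheta$ be the angle between $z-p(t)$ and $\dot p(t)$. As $z\to p(t)$, locally uniformly in $t\in(0,T]$,
\begin{equation}\label{profile}
u=\frac{1}{4|\dot p|\,|z-p|}\Big(\frac{\mathsf e}{1+\mathsf e\cos\vartheta}+o(1)\Big),
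\end{equation}
where $\mathsf e=\sqrt{1-(2m_j)^{-2}}$ if $\beta_j<\frac12$, and $\mathsf e=0$ if $\beta_j\ge\frac12$.
\item If all $\beta_j>\frac12$, the solution is a conical flow over all of $[0,T]$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\beta_j<\frac12$ the metric is therefore quasi-isometric to the cone $|z-p|^{-1}|dz|^2$ of angle $\pi$ at every positive time. The level curves of the leading term are ellipses with a focus at $p$, and the prescribed angle appears as their eccentricity. The remaining part of the point source in (\ref{flow}) is carried by $\partial_t\omega$.

Moving singularities have been studied for fast diffusion equations of power type; see \cite{FMTY}, \cite{FM}. The profile (\ref{profile}) is related to the travelling wave of Fila-King-Takahashi-Yanagida \cite{FKTY}, which is singular along a whole half-line and whose analogue here is the limit $\mathsf e=1$.
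\end{rmk}

We construct the solutions as limits of smooth twisted flows, as Wang \cite{Wang} and Liu-Zhang \cite{LZ} do for constant data. Singular error terms are absorbed by a bounded function with large complex Hessian, an idea of Guenancia-P\u aun \cite{GP}. Our second order estimate is of Chern-Lu type, as in Jeffres-Mazzeo-Rubinstein \cite{JMR}. We apply it to one coordinate function at a time. The twisting form then cancels the curvature of the weight, so the curvature tensor of a model metric is never needed. The threshold comes from the following comparison. Moving a divisor produces an error of size $|z|^{-1}$, while a bounded barrier absorbs errors slightly smaller than $|z|^{-2\beta}$. The borderline case $\beta=\frac12$ is excluded by an entropy identity.

\section{Regularizing the initial metric}

\begin{Def}\label{convention}
(Convention on constants.) The letters $C$ and $c$ denote positive constants which may change from line to line. They depend on the data fixed in the introduction and on $\phi_0$, but never on the parameter $\e$ below. We write $A\simeq B$ for $cA\le B\le CA$. Given a metric $\omega$, we put $\Delta=\tr_\omega\ddb$, $\Box=\partial_t-\Delta$ and $\tau=\tr_\omega\omega_0$. Time derivatives are taken at a fixed point of $M$.
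\end{Def}

For $0\le\e\le\frac12$ put $\rho_j=(\sigma_j+\e)^{1/2}$ and $\eta_j=\sigma_j^{-1}i\partial\sigma_j\wedge\bar\partial\sigma_j$. The form $\eta_j$ is smooth and semipositive, because near $D_j$
\begin{equation}\label{eta}
\eta_j=e^{-\psi_j}\,i\,(dz_j-z_j\partial\psi_j)\wedge\overline{(dz_j-z_j\partial\psi_j)}.
\end{equation}
From $\ddb\sigma_j=\eta_j-\sigma_j\Theta_j$ we get
\begin{align}
\theta_j:=\Theta_j+\ddb\log\rho_j^2&=\frac{\e}{\rho_j^4}\eta_j+\frac{\e}{\rho_j^2}\Theta_j,\label{theta}\\
\ddb\rho_j^{2a}&=a\rho_j^{2a-2}\Big(\frac{a\sigma_j+\e}{\sigma_j+\e}\eta_j-\sigma_j\Theta_j\Big).\label{power}
\end{align}
For a free coordinate we put $\rho_j=1$. Let $\Psi=k\sum_j\rho_j^{2\beta_j(t)}$, the sum being over the components. If $k>0$ is small, (\ref{eta}) and (\ref{power}) show that
\begin{equation}\label{model}
\gamma_\e:=\hat\omega_t+\ddb\Psi\ \simeq\ \sum_{j=1}^n\rho_j^{-2m_j}\,i\,dz_j\wedge d\bar z_j
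\end{equation}
in every adapted chart.

Set $E_j=\rho_j^{-1}$ if $D_j$ is moving, and $E_j=1+|\log\rho_j|$ if it is stationary. Since $|\partial_t\sigma_j|\le C\sigma_j^{1/2}$, we have
\begin{equation}\label{source}
|\partial_t(m_j\log\rho_j^2)|\le CE_j.
\end{equation}
By (\ref{eta}), $\tr_\omega\eta_j\ge c|\partial z_j|_\omega^2-C\sigma_j\tau$ for any Hermitian metric $\omega$. So for fixed $\delta\in(0,1)$, in a chart meeting $D_j$, formula (\ref{power}) gives the barrier inequality
\begin{equation}\label{barrier}
\Box\rho_j^{2\delta}\le C\rho_j^{2\delta}(E_j+\tau)-c\rho_j^{2\delta-2}|\partial z_j|^2_\omega .
\end{equation}

The following lemma requires no control on the derivatives of the metric or of its volume form.

\begin{lem}\label{lem initial}
Let $\omega_0+\ddb\phi_0$ be a conical metric. For small $\e>0$ there are smooth functions $\phi_{0,\e}$, converging uniformly to $\phi_0$, with $\omega_0+\ddb\phi_{0,\e}\simeq\gamma_\e(0)$.
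\end{lem}

\begin{proof}[Proof of Lemma \ref{lem initial}]
Let $\{\zeta_a\}$ be a partition of unity subordinate to the adapted charts at $t=0$. In the chart with index $a$, let $\phi^a$ be the mollification of $\phi_0$ at scale $\sqrt\e$. A positive current with bounded potential has no mass on the divisor, and the mollification of $|z_j|^{-2m_j}$ is comparable to $\rho_j^{-2m_j}$. Hence $\omega_0+\ddb\phi^a\simeq\gamma_\e$. Put $\phi_{0,\e}=\sum\zeta_a\phi^a$. On the support of $\zeta_b$,
\[
\ddb\phi_{0,\e}-\sum_a\zeta_a\,\ddb\phi^a=\sum_a\Big((\phi^a-\phi^b)\ddb\zeta_a+2\,\mathrm{Re}\,\big(i\partial\zeta_a\wedge\bar\partial(\phi^a-\phi^b)\big)\Big).
\]
The function $d=\phi^a-\phi^b$ tends to zero uniformly. So it is enough to show that $|\partial d|_{\gamma_\e}\to0$ uniformly on the common support of $\zeta_a$ and $\zeta_b$.

Restrict $d$ to a coordinate line with variable $z=z_j$, and put $m=m_j$ and $\varrho=(|z|^2+\e)^{1/2}$. Then $|d_{z\bar z}|\le C\varrho^{-2m}$. On a small disc $B$ of radius $R$ about $z_0$, the Green representation gives
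\[
|d_z(z_0)|\le\frac CR\sup|d|+C\int_B\frac{\varrho^{-2m}}{|z-z_0|}.
\]
Since $\varrho(z_0)^m\le\varrho(z)^m+|z-z_0|^m$, the integrand multiplied by $\varrho(z_0)^m$ is at most $C(|z|^{-1-m}+|z-z_0|^{-1-m})$. Therefore
\[
\varrho(z_0)^m|d_z(z_0)|\le CR^{-1}\sup|d|+CR^{1-m}.
\]
Let $\e\to0$ and then $R\to0$.
\end{proof}

\section{Estimates along the regularized flows and proofs of Theorems \ref{thm angles} and \ref{thm moving}}

For $\e>0$ we consider the smooth problem
\begin{equation}\label{regularized}
\frac{\partial\phi_\e}{\partial t}=\log\frac{(\hat\omega_t+\ddb\phi_\e)^n}{\omega_0^n}+\sum_jm_j\log\rho_j^2+h,\qquad\phi_\e(0)=\phi_{0,\e}.
\end{equation}
We usually omit the index $\e$. The metric $\omega=\hat\omega_t+\ddb\phi$ satisfies
\begin{equation}\label{twisted}
\partial_t\omega=-Ric(\omega)+\theta,\qquad\theta=\sum_jm_j\theta_j .
\end{equation}

\begin{lem}\label{lem estimates}
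Suppose $\beta_j>\frac12$ for every moving component. Along (\ref{regularized}) the following estimates hold.
\begin{itemize}
\item $|\phi|\le C$ and $\omega\ge c\gamma_\e$ over $[0,T]$.
\item $|\partial_t\phi|\le C$ and $\omega\le C\gamma_\e$ over $[0,T_0]$, where $T_0>0$ is independent of $\e$. If all the components are stationary, then $T_0=T$.
\end{itemize}
\end{lem}

We prove these as a priori estimates on the interval of existence. If the constants are allowed to depend on $\e$, then the $E_j$ are bounded, and the proof gives all four bounds up to time $T$ for any angles. By the parabolic Evans-Krylov and Schauder estimates (see \cite{BG}), problem (\ref{regularized}) therefore always has a smooth solution over $[0,T]$.

\begin{proof}[Proof of Lemma \ref{lem estimates}]
Fix $\delta>0$ so small that $2\beta_j-2\delta\ge1+\delta$ for the moving components, and $2\beta_j-2\delta\ge\delta$ for the stationary ones. Then for every $A$,
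\begin{equation}\label{absorb}
AE_j\le\rho_j^{2\delta-2\beta_j}+C_A .
\end{equation}

Step 1: the potential. The function $\partial_t\Psi$ is bounded, since the motion of $D_j$ contributes $O(\rho_j^{2\beta_j-1})$ and the change of angle contributes $O(\rho_j^{2\beta_j}|\log\rho_j|)$. By (\ref{model}),
\begin{equation}\label{volume}
\partial_t\phi=\log\frac{\omega^n}{\gamma_\e^n}+O(1),\qquad\omega=\gamma_\e+\ddb(\phi-\Psi).
\end{equation}
The maximum principle for $\phi-\Psi$ gives $|\phi|\le C$.

Step 2: an inequality for each coordinate. In an adapted chart let $N_j=|\partial z_j|_\omega^2$.

\begin{clm}\label{clm coordinate}
$\Box\log(\rho_j^{-2m_j}N_j)\le C\tau+|\partial_t(m_j\log\rho_j^2)|+2N_j^{-1/2}|\partial\dot z_j|_\omega$.
\end{clm}

At a given point take a unitary frame $e_1,\dots,e_n$ for $\omega$ with $dz_j(e_a)=0$ for $a\ge2$. The Bochner formula for the holomorphic form $dz_j$ gives $\Delta\log N_j\ge Ric(e_1,\bar e_1)$. By (\ref{twisted}),
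\[
\Box\log N_j\le-\theta(e_1,\bar e_1)+2N_j^{-1/2}|\partial\dot z_j|_\omega .
\]
Every $\theta_l$ is bounded below by $-C\omega_0$, so this proves the claim for a free coordinate. Otherwise, (\ref{theta}) gives
\[
m_j\Delta\log\rho_j^2-\theta(e_1,\bar e_1)\le m_j\frac{\e}{\rho_j^4}\sum_{a\ge2}\eta_j(e_a,\bar e_a)+C\tau .
\]
By (\ref{eta}), $\eta_j(e_a,\bar e_a)=\sigma_j|\partial\psi_j(e_a)|^2$ for $a\ge2$. As $\e\sigma_j\le\rho_j^4$, the right side is at most $C\tau$. This proves Claim \ref{clm coordinate}.

Step 3: the lower bound on the metric. Let $Q=\tr_\omega\gamma_\e$, so that $\tau\le CQ$. In the chart $U_a$ put
\[
Q^a_j=\rho_j^{-2m_j}N_j\exp(\rho_j^{2\delta}).
\]
By (\ref{model}), $|\log\max_jQ_j^a-\log Q|\le C_0$. Choose smooth functions $\xi_a\ge0$ on $U_a$ which equal $2C_0+1$ outside a compact subset of $U_a$, and whose zero sets cover $M\times[0,T]$. For a large constant $A$, consider
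\[
H=\max_{a,j}\,(\log Q_j^a-\xi_a)+A(\Psi-\phi).
\]
Near the boundary of $U_a$ the index $a$ does not contribute to the maximum. So $H$ is continuous, and $H=\log Q+O(1)$ once $A$ is fixed. It suffices to bound $Q$ at a maximum point of $H$. At $t=0$ this follows from Lemma \ref{lem initial}.

Suppose the maximum is attained at a positive time, with indices $a,j$. At that point $Q_j^a\simeq Q$, and we may assume $Q_j^a\ge1$. Since $|\partial\dot z_j|_\omega^2\le C\tau\le CQ^a_j$, the last term in Claim \ref{clm coordinate} is at most $C\rho_j^{-m_j}$. It is therefore bounded for a free coordinate and at most $CE_j$ for a moving component. It vanishes for a stationary component. If $z_j$ is not free, (\ref{source}), (\ref{barrier}) and (\ref{absorb}) now give
\[
\Box\log Q^a_j\le C\tau+CE_j-c\rho_j^{2\delta-2\beta_j}Q_j^a\le C\tau+C.
\]
The final bound also holds when $z_j$ is free. Moreover $|\Box\xi_a|\le C\tau+C$, and (\ref{volume}) gives
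\[
\Box(\Psi-\phi)=\partial_t\Psi-\partial_t\phi+n-Q\le C+n\log Q-Q.
\]
Hence $0\le CQ+C+A(C+n\log Q-Q)$ at the maximum point. For large $A$ this bounds $Q$. Thus $\omega\ge c\gamma_\e$.

Step 4: the upper bound. Let $f=\partial_t\phi$. Step 3 and (\ref{volume}) give
\begin{equation}\label{upper by f}
\tau\le C,\qquad f\ge-C,\qquad\omega\le Ce^f\gamma_\e .
\end{equation}
In particular $N_j\ge ce^{-f}\rho_j^{2m_j}$. Differentiating (\ref{regularized}) in time, and using (\ref{source}) and (\ref{barrier}), we find
\begin{equation}\label{f inequalities}
\Box f\le C\sum_jE_j,\qquad\Box\rho_j^{2\delta}\le C\rho_j^{2\delta}E_j-ce^{-f}\rho_j^{2\delta-2\beta_j}.
\end{equation}
The second inequality holds over all of $M$, since away from $D_j$ all its terms are bounded. So $F=f+\sum_j\rho_j^{2\delta}$ satisfies
\[
\Box F\le\sum_j\big(CE_j-ce^{-F}\rho_j^{2\delta-2\beta_j}\big).
\]
For a stationary component, put $l=|\log\rho_j|$. The corresponding term is at most
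\[
C(1+l)-ce^{\delta l-F}\le C(1+|F|).
\]
For a moving component the term is at most $\rho_j^{-1}(C-ce^{-F}\rho_j^{-\delta})$, which is at most $Ce^{F/\delta}$. The function $F$ is bounded at $t=0$. Comparing $\max_MF$ with the solution of an ODE, we bound it over $[0,T]$ when all the components are stationary, and over a uniform interval $[0,T_0]$ in general. The lemma follows from (\ref{upper by f}).
\end{proof}

For uniqueness we push the maximum off the divisor, following Jeffres \cite{Jeffres} and the parabolic version in \cite{Wang}. The barrier has an extra term to compensate for the motion.

\begin{lem}\label{lem unique}
Suppose $\beta_j>\frac12$ for every moving component. Two conical flows with the same initial potential coincide.
\end{lem}

\begin{proof}
Off the divisor, the difference $v$ of the potentials satisfies $Lv=0$, where
\[
L=\partial_t-\int_0^1\tr_{s\omega_1+(1-s)\omega_2}\ddb\ ds.
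\]
The metrics in the integral are uniformly equivalent to $\gamma_0$. Let $b=\sum_j(\log\sigma_j+\sigma_j^\delta)$. By (\ref{source}), (\ref{barrier}) and (\ref{absorb}) with $\e=0$, we have $Lb<C$. For $a>0$, the function $v+a(b-Ct)$ is a strict subsolution and tends to $-\infty$ at the divisor. Its maximum is therefore attained at $t=0$. Letting $a\to0$ gives $v\le0$, and by symmetry $v=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm angles} and \ref{thm moving}]
By Lemma \ref{lem estimates}, over $[0,T_0]$ the functions $\phi_\e$ are uniformly bounded and uniformly Lipschitz in time. On each coordinate line we have $|(\phi_\e)_{z_j\bar z_j}|\le C|z_j|^{-2m_j}$, which is bounded in $L^q$ for some $q>1$. So they are also uniformly H\"older in space. Off the divisor and for $t>0$, the interior Evans-Krylov and Schauder estimates \cite{BG} bound all their derivatives. Hence a subsequence converges to a conical flow over $[0,T_0]$ with initial value $\phi_0$. It is unique by Lemma \ref{lem unique}.
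\end{proof}

\section{The obstruction to motion and proof of Theorem \ref{thm obstruction}}

Suppose $D_j$ is not stationary over the given interval. Then its normal velocity $-\dot z_j|_{D_j}$ is nonzero at some interior time, at a point which lies on no other component. We work on a small polydisc about this point and a small time interval $I$, and we drop the index $j$. There are time-independent coordinates $(x,w)\in\mathbb C\times\mathbb C^{n-1}$ and $\kappa>0$ such that
\[
D(t)=\{x=p(w,t)\},\qquad|p(w,t)-p(w,t')|\ge\kappa|t-t'|.
\]
Put $z=x-p(w,t)$. Let $g$ be the matrix of $\omega$ in the coordinates $(x,w)$, and set
\[
u=g_{x\bar x},\qquad F=\log\det g+m\log|z|^2.
\]
By (\ref{quasi}), $u\simeq|z|^{-2m}$ and $F$ is bounded. Off the divisor $\partial_t\omega=\ddb F$, and in particular $u_t=F_{x\bar x}$.

\begin{lem}\label{lem energy}
If $\beta\equiv\frac12$ on $I$, then $\int_I\int|\partial F|_\omega^2\,\omega^n\,dt<\infty$ over any smaller polydisc.
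\end{lem}

\begin{proof}[Proof of Lemma \ref{lem energy}]
Off the divisor $\partial_t\omega^n=(\Delta F)\omega^n$, so $\partial_tF=\Delta F+\partial_t\log|z|$. This yields the entropy identity
\begin{equation}\label{entropy}
\partial_t\big((F-1)\omega^n\big)=\big(\tfrac12\Delta F^2-|\partial F|_\omega^2+\partial_t\log|z|\big)\omega^n.
\end{equation}
Let $\chi_0$ be a time-independent cutoff function in the polydisc. Let $\lambda$ be smooth and nondecreasing, with $\lambda=0$ on $[0,1]$ and $\lambda=1$ on $[2,\infty)$. For small $s>0$ put $\chi_s=\chi_0\lambda(|z|/s)$. On $\{s\le|z|\le2s\}$ we have $|\partial_t\chi_s|+|\Delta\chi_s|\le C/s$, and this set has volume $O(s)$. Elsewhere these derivatives are bounded. Testing (\ref{entropy}) against $\chi_s$, we obtain, with $C$ independent of $s$,
\begin{equation}\label{tested}
\int_I\!\int\chi_s|\partial F|^2_\omega\,\omega^n\,dt\le C+\int_I\!\int\partial_tG\ \omega^n\,dt,\qquad G=-\chi_0\int_{|z|}^1\lambda(y/s)\frac{dy}y .
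\end{equation}

To bound the last integral we use the equation across the divisor. The function $G$ is smooth and $|G|\le C(1+|\log|z||)$, so $J(t)=\int G\,\omega^n$ is bounded independently of $s$. Let $\Phi$ be a local potential of $\omega$ which is Lipschitz in $t$. We use the Bedford-Taylor products \cite{BT}, which put no mass on the divisor and are continuous under uniform convergence of potentials. Integration by parts gives
\begin{align*}
J(t')-J(t)={}&\int(G(t')-G(t))\,\omega(t')^n\\
&+\sum_{l=0}^{n-1}\int(\Phi(t')-\Phi(t))\,\ddb G(t)\wedge\omega(t')^l\wedge\omega(t)^{n-1-l}.
\end{align*}
Let $\chi_1$ be a cutoff function equal to $1$ on the support of $\chi_0$, and let $y=|z|+s$. Then $\pm\ddb G\le\Xi$, where
\[
\Xi=C\chi_1\big((s^2y^{-4}+y^{-3/2})\,i\,dz\wedge d\bar z+y^{-1/2}\omega_0\big).
\]
It follows that $J$ is Lipschitz, and that for almost every $t$
\[
\Big|J'-\int\partial_tG\ \omega^n\Big|\le C\int\Xi\wedge\omega^{n-1}.
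\]
By (\ref{quasi}), $i\,dz\wedge d\bar z\wedge\omega^{n-1}\le C\omega_0^n$ and $\omega_0\wedge\omega^{n-1}\le C|z|^{-1}\omega_0^n$. So the right side is bounded independently of $s$. The same then holds for the right side of (\ref{tested}), and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm obstruction}]
We measure the area gained by a small disc as the divisor approaches it. Fix $w$ and an interior time $t_0\in I$. For small $r$, let $\chi(x)$ be a standard cutoff function supported in $\{|x-p(w,t_0)|\le r\}$. For large $K$, put $t_1=t_0-Kr$ and $t_2=t_0-2r/\kappa$. On the support of $\chi$ we have
\begin{equation}\label{annulus}
r\le|z|\le CKr\qquad\text{for }t\in[t_1,t_2].
\end{equation}
There $|z|\simeq r$ at time $t_2$, and $|z|\simeq Kr$ at time $t_1$. Also $r^{\beta(t)-\beta(t_0)}\to1$ uniformly on $[t_1,t_2]$ as $r\to0$. So if $K$ is fixed large enough, then for all small $r$
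\begin{equation}\label{gain}
c\,r^{2\beta(t_0)}\le\int\chi\,u(t_2)-\int\chi\,u(t_1)=\int_{t_1}^{t_2}\!\!\int\chi F_{x\bar x}\,dt,
\end{equation}
where the inner integrals are over the $x$-plane. After two integrations by parts, the right side is at most $Cr$. Hence $\beta(t_0)\ge\frac12$. By hypothesis we must then have $\beta\equiv\frac12$ on $I$.

Now integrate by parts only once in (\ref{gain}), and apply the Cauchy-Schwarz inequality. As $\int\!\!\int|\nabla\chi|^2dt\le Cr$, we get from (\ref{annulus})
\[
\int_{t_0-Kr}^{t_0}\int_{r\le|z|\le CKr}|F_x|^2\,dt\ \ge\ cr .
\]
This holds uniformly for $w$ and $t_0$ in compact sets. We sum over $c/r$ disjoint time intervals and integrate in $w$. Since $|\partial F|^2_\omega\,\omega^n\ge u^{-1}|F_x|^2\omega^n\ge c|F_x|^2\omega_0^n$, each region $\{r\le|z|\le CKr\}$ contributes at least $c$ to the integral in Lemma \ref{lem energy}. There are infinitely many disjoint regions of this form, which contradicts that lemma.
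\end{proof}

\section{Moving points on Riemann surfaces and proof of Theorem \ref{thm surface}}

In this section the assumptions are those of Theorem \ref{thm surface}. We write $\omega=U\omega_0$, and $\omega=u\,i\,dz\wedge d\bar z$ in a time-independent coordinate. We use $\nabla$, $\Delta_E$ and a dot for the Euclidean gradient, Laplacian and inner product. Because the velocities do not vanish,
\begin{equation}\label{log integrable}
\sup_M\int_0^t|\log\sigma_j|\,ds\le Ct(1+|\log t|).
\end{equation}

\begin{lem}\label{lem rough}
Along (\ref{regularized}) we have $|\phi|\le C$ and $U\ge c$.
\end{lem}

\begin{proof}
Define $q$ by $\partial_tq+Kq=\sum m_j\log\rho_j^2$ and $q(0)=0$. By (\ref{log integrable}), $|q|\le C$. By (\ref{theta}), $\ddb q\ge-CK^{-1}\omega_0$. Fix $K$ so that $\hat\omega_t+\ddb q\ge c\omega_0$. The function $w=\phi-q$ satisfies $\partial_tw=\log U+O(1)$, and $U\ge c$ at its spatial minimum. So $w\ge-C$. At a spatial maximum of $\phi$ we have $\partial_t\phi\le C$, so $\phi\le C$. Finally,
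\[
\Box\log U\ge-C/U,\qquad\Box w\ge\log U-C+c/U,
\]
and the minimum principle for $\log U+Aw$, with $A$ large, gives $U\ge c$.
\end{proof}

The next lemma is a local form of the smoothing estimate of Song-Tian \cite{ST}.

\begin{lem}\label{lem smoothing}
Let $\Phi$ be smooth on $\{|z|\le\lambda\}\times[0,\lambda]$, and put $u=\Phi_{z\bar z}$. Suppose
\[
u\ge K^{-1},\qquad|\Phi|+|\partial_t\Phi-\log u|\le K,\qquad u_t-(\log u)_{z\bar z}\le K.
\]
Then $u(0,\lambda)\le C(K,\lambda)$.
\end{lem}

\begin{proof}
After rescaling and changing $K$, we may take $\lambda=1$. Let $\chi=1-|z|^2$, $A=K^2+K+3$ and $G=t\log(\chi^2u)-\Phi-At$. If $\sup G>K$, the supremum is attained where $t>0$ and $\chi>0$. At that point
\[
0\le G_t-u^{-1}G_{z\bar z}\le K+K^2+1+2(\chi^2u)^{-1}-A.
\]
So $\chi^2u\le1$ and $G\le K$ there, a contradiction. Hence $G(0,1)\le K$.
\end{proof}

By these two lemmas, $U$ is bounded above and below, uniformly in $\e$, on compact subsets of $M\times(0,T]$ which avoid the moving points.

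Now fix one point $p=p_j$, and put $m=m_j$, $\zeta=z-p(t)$ and $r=|\zeta|$. Let $\e'(t)=\e\,e^{\psi_j(p(t),t)}$ and $\varrho=(r^2+\e')^{1/2}$. By (\ref{eta}), (\ref{theta}) and (\ref{twisted}), near $p$ we have
\begin{equation}\label{local equation}
u_t=(\log u)_{z\bar z}+S,\qquad S=\frac{m\e'}{\varrho^4}(1+O(\varrho)).
\end{equation}
Moreover $S=P_{z\bar z}$ for a smooth function $P=m\log\varrho^2+O(1)$. In terms of $v=1/(4u)$, the equation reads
\begin{equation}\label{pressure}
\mathcal Pv+4Sv^2=0,\qquad\mathcal Pv:=v_t-v\Delta_Ev+|\nabla v|^2 .
\end{equation}

\begin{lem}\label{lem critical}
Suppose $m>\frac12$. Near $p$ and for small $\e$ we have $u\ge c/\varrho$. For each $t_*>0$ we have $u\le C_{t_*}/r$ when $t\ge t_*$ and $r\ge\sqrt\e$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem critical}]
Step 1: the lower bound. Divide $[0,T]$ into finitely many intervals, on each of which $p$ stays in one chart. For $\bar v=a(t)\varrho+\dot p\cdot\zeta$, a direct computation gives
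\[
\mathcal P\bar v=\dot a\varrho+\frac{a\,\partial_t\e'}{2\varrho}+\ddot p\cdot\zeta-\frac{\e'}{\varrho^2}\Big(2a^2+a\frac{\dot p\cdot\zeta}{\varrho}\Big),
\]
while
\[
4S\bar v^2=4ma^2\frac{\e'}{\varrho^2}\big(1+O(\varrho)+O(a^{-1})\big).
\]
Take $a=a_0e^{Kt}$ with $K$ large, so that the sum of the first three terms of $\mathcal P\bar v$ is positive. Since $4m>2$, the function $\bar v$ is a supersolution of (\ref{pressure}) on a fixed small disc $\{r\le r_0\}$ for all large $a_0$. By Lemma \ref{lem rough}, we can choose $a_0$ so that $\bar v\ge v$ on the lateral boundary. We can arrange the same at the start of the interval, by Lemma \ref{lem initial} or by the estimate on the previous interval. Hence $v\le\bar v\le C\varrho$.

Step 2: the upper bound ahead of the point. From now on the constants may depend on $t_*$. Fix $t_0\ge t_*$. There are uniform small constants $\kappa>0$ and $T_1\le t_*/2$ such that $|p(t)-p(t_0)|\ge2R(t)$ on $[t_0-T_1,t_0]$, where $R(t)=\kappa(t_0-t)$. Translate the coordinate so that $p(t_0)=0$. On the shrinking disc $\{|z|<R(t)\}$, consider
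\[
\underline v=\nu\,(R-|z|^2/R).
\]
As long as $R\ge\sqrt\e$, we have $S\le C\e R^{-4}\le CR^{-2}$ there, and so
\[
\mathcal P\underline v+4S\underline v^2\le-\nu\kappa+C\nu^2<0
\]
for small $\nu>0$. The function $\underline v$ vanishes on the lateral boundary. At time $t_0-T_1$ the disc is at a fixed distance from the moving points, so $\underline v<v$ there for small $\nu$. Therefore $u\le C/R$ on $\{|z|\le\frac34R\}$, as long as $R\ge\sqrt\e$.

Step 3: the upper bound in all directions. Let $|z_0|=\lambda$, where $\lambda\ge\sqrt\e$ is small, and let $t_1$ be the time with $R(t_1)=8\lambda$. Replace $u$ by $\lambda u(\lambda z,t_1+\lambda t)$, and rescale $p$, $S$ and $P$ accordingly, subtracting a constant from $P$. On $\{|z|\le6\}\times[0,8/\kappa]$ we then have $u_t=(\log u+P)_{z\bar z}$, with
\[
P=m\log(|z-p|^2+\e\lambda^{-2})+O(1),\qquad\int|P_{z\bar z}|\le C .
\]
Step 1 gives $u\ge c$, and Step 2 gives $u\le C$ at time $0$. For a cutoff function $\chi$,
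\[
\frac d{dt}\int\chi^4u\le C\int\chi^2|\log u|+C\le C\int\chi^4u+C.
\]
So $\int_{|z|\le5}u\le C$ over the whole time interval.

Let $\Phi(0)$ be the logarithmic potential of $u(0)$ on $\{|z|\le6\}$, and define $\Phi$ by $\partial_t\Phi=\log u+P$. Then $\Phi_{z\bar z}=u$. As in (\ref{log integrable}), $\int|P|\,dt\le C$ at every point. Hence $\Phi\ge-C$ and $\int_{|z|\le5}\Phi\le C$. Since $\Phi$ is subharmonic, $|\Phi|\le C$ on $\{|z|\le4\}$. The rescaled point $(z_0,t_0)$ is at distance $1$ from $p$, so $P$ and $S$ are bounded on a backward cylinder of fixed size about it. Lemma \ref{lem smoothing} now gives $\lambda u(z_0,t_0)\le C$ in the original variables.
\end{proof}

We next classify the possible blow-ups at $p$. Fix $b>0$, and write $z-bt=x+iy=re^{i\vartheta}$.

\begin{lem}\label{lem liouville}
Let $m>\frac12$. Suppose $u$ is defined on $\mathbb C\times(-\infty,0]$, is smooth where $r>0$, satisfies $K^{-1}\le ru\le K$, and solves
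\begin{equation}\label{limit equation}
u_t=(\log u)_{z\bar z}+\pi m\,\delta_{z=bt}
\end{equation}
in the sense of distributions. Then
\[
u=\frac{\mathsf e}{4br(1+\mathsf e\cos\vartheta)},\qquad\mathsf e=\sqrt{1-(2m)^{-2}}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem liouville}]
For every real $a$, the function $V_a=ar+bx$ satisfies $\mathcal PV_a=0$ where $r>0$. It is positive there exactly when $a>b$. In that case put $\mathsf e=b/a$ and $u_a=1/(4V_a)$. Then
\[
\partial_tu_a-(\log u_a)_{z\bar z}=-\operatorname{div}\big(bu_a\partial_x+\tfrac14\nabla\log u_a\big).
\]
The outward flux of the vector field in parentheses through a circle $\{r=\mathrm{const}\}$ is
\[
\frac14\int_0^{2\pi}\frac{\mathsf e\cos\vartheta}{1+\mathsf e\cos\vartheta}\,d\vartheta-\frac\pi2=-\frac{\pi}{2\sqrt{1-\mathsf e^2}}.
\]
So $u_a$ solves (\ref{limit equation}) exactly when $2m\sqrt{1-\mathsf e^2}=1$. This determines a single value $a=a_m$.

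Let $\mathcal S$ be the set of all $u$ satisfying the hypotheses with the given $K$. It is invariant under $u\mapsto\lambda u(bt_0+\lambda z,t_0+\lambda t)$ for $\lambda>0$ and $t_0\le0$. It is compact for local smooth convergence on $\{r>0\}$, by interior estimates and dominated convergence. Hence the supremum and the infimum of $(v-bx)/r$, taken over all points and all $u=1/(4v)\in\mathcal S$, are attained at points with $t=0$ and $r=1$.

Let $a$ be either extreme value, attained by $v$. The function $w=v-V_a$ has one sign, vanishes at a point with $t=0$, and satisfies
\[
w_t=v\Delta_Ew-\nabla(v+V_a)\cdot\nabla w+(\Delta_EV_a)\,w\qquad\text{where }r>0.
\]
The strong maximum principle gives $v\equiv V_a$. Then $a>b$ because $v>0$, and so $a=a_m$. Both extreme values are equal to $a_m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm surface}]
Step 1: existence. By Lemmas \ref{lem rough} and \ref{lem smoothing}, a subsequence of the $\phi_\e$ converges smoothly, off the moving points and for $t>0$, to a bounded solution $\phi$ of (\ref{potential}) with $U\ge c$. The area is bounded, so the right side of (\ref{potential}) is integrable. As before, (\ref{potential}) and (\ref{flow}) then hold in the sense of distributions, and $\omega(t)$ has no atoms.

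By (\ref{log integrable}) and $U\ge c$, we have $\phi(t)\ge\phi_0-o(1)$ uniformly as $t\to0$. Jensen's inequality gives $\int(\phi(t)-\phi_0)\,\omega_0\le Ct$. So $\phi(t)\to\phi_0$ in $L^1$. Since $\phi_0$ is continuous, Hartogs' lemma shows that the convergence is uniform.

Step 2: the profile when $m_j>\frac12$. By Lemma \ref{lem critical}, $u\simeq1/r$ for $t\ge t_*$. Take $t_k\ge t_*$ and $\lambda_k\to0$. The functions $\lambda_ku(p(t_k)+\lambda_kz,t_k+\lambda_kt)$, $t\le0$, subconverge, after a rotation, to a solution as in Lemma \ref{lem liouville} with $b=\lim|\dot p(t_k)|$. That lemma gives (\ref{profile}).

Step 3: the profile when $m_j\le\frac12$. For small $\nu>0$, let $U'_\e\omega_0$ be a regularized flow with the coefficients $m_l'=\max(m_l,\frac12+\nu)$. Take its initial metric to be a large multiple of one given by Lemma \ref{lem initial}, so that $U_\e'\ge U_\e$ at $t=0$. Its area is then positive over $[0,T]$. By (\ref{theta}), $\theta_l\ge-C\e\omega_0$ when $n=1$. Kato's inequality therefore gives
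\[
\frac d{dt}\int(U_\e-U_\e')_+\,\omega_0\le C\e .
\]
Thus $U\le U'$ in the limit. Apply Step 2 to $U'$ and let $\nu\to0$. This gives (\ref{profile}) with $\mathsf e=0$. Steps 2 and 3 also give the upper bound in (\ref{class}).

Step 4: uniqueness. Let $w=\phi_1-\phi_2$ be the difference of two solutions, and put $\mathcal E=-\int w\,\ddb w\ge0$. By (\ref{class}), for $t>0$ the densities $U_1,U_2$ are continuous in $t$ with values in $L^{3/2}$, and $w$ is continuously differentiable with values in $L^3$. So
\[
\mathcal E'=-2\int(U_1-U_2)(\log U_1-\log U_2)\,\omega_0\le0 .
\]
Also $\mathcal E\le C\sup|w|\to0$ as $t\to0$. Hence $U_1=U_2$, and $w=0$ by (\ref{potential}).

Step 5: all $\beta_j>\frac12$. By Lemma \ref{lem estimates} and (\ref{upper by f}), it is enough to bound $f=\partial_t\phi_\e$ from above near each $p_j$ over $[T_0,T]$. For small $s$ and $\e\le s^2$, consider $F=f+(\rho_j/s)^{2\delta}$ on $\{\sigma_j\le s^2\}$. There $\rho_j\le2s$, and $1+2\delta-2\beta_j<0$. So (\ref{f inequalities}) gives
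\[
\Box F\le\rho_j^{-1}\big(C-ce^{-F}s^{1-2\beta_j}\big),
\]
with constants independent of $s$. Put $\mu=c/(2C)$. Then $e^F$ cannot first reach the level $\mu s^{1-2\beta_j}$ at an interior point. At $t=T_0$ the function $F$ is bounded, so $e^F$ is below this level for small $s$. On the lateral boundary,
\[
e^F\le C(sU_\e)\,s^{1-2\beta_j}.
\]
By Step 3 we can fix $s$ so small that $CsU<\mu/2$ there, and then $CsU_\e<\mu$ for small $\e$. Hence $e^F\le\mu s^{1-2\beta_j}$ up to time $T$. The limit is then a conical flow over $[0,T]$, as in the proof of Theorem \ref{thm moving}.
\end{proof}

\end{document}
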